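\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ex}{\mathrm e}
\newcommand{\weakstar}{\buildrel * \over \rightharpoonup}

\title{Asymptotic analysis of translation-invariant ferromagnetic spin systems: a classification of diffuse interfacial energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The variational description of a ferromagnetic spin system starts from an energy
\begin{equation}\label{general}
\sum_{i,j}c^\e_{ij}(u_i-u_j)^2,\qquad u_i\in\{0,1\},\quad c^\e_{ij}\ge0,
\end{equation}
on the part of $\e\ZZ^m$ contained in a domain $\Omega$, and looks for its $\Gamma$-limit as $\e\to0$. For periodic short-range coefficients, ground states were studied by Caffarelli and de la Llave \cite{CDL}. The limit at the surface scaling is then an anisotropic perimeter of $\{u=1\}$, as shown by Alicandro, Braides and Cicalese \cite{ABC} and by Braides and Piatnitski \cite{BP}. Alicandro and Gelli \cite{AG} gave coerciveness and decay conditions under which the limit is a surface energy also for $\e$-dependent coefficients, and showed that non-local terms may appear without decay. Interactions filling a large ball again give a perimeter \cite{BS}, while dense graphs give double integrals \cite{BCD}. We refer to \cite{book} for an account of the subject.

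A different behaviour was found by Braides, Causin and Solci \cite{BCS}. For a chain of $n^2$ spins interacting at distances $1$ and $n$, with coefficients $1/n$, they proved that the limit is the diffuse interfacial energy
\begin{equation}\label{bcs}
2|\{0<u<1\}|+|Du|(0,1),\qquad u\in BV((0,1);[0,1]).
\end{equation}
Their proof folds the chain into a square, where the interactions become nearest-neighbour ones, and rearranges each column. Both steps depend on the particular choice of the two distances, and we are not aware of a general result containing this example.

In this paper we determine all limits of translation-invariant energies (\ref{general}) with a bounded number of interaction vectors, in every dimension. The vectors and their weights may depend on $\e$ in an arbitrary way, subject only to the normalization that keeps the energy of a macroscopic interface bounded. There are two possibilities. Either the limit is a convex functional of total-variation type, or it has the form
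\begin{equation}\label{intro-min}
F(u)=\min\Bigl\{P(\chi):\ \chi\colon\Omega\times K\to\{0,1\},\ \int_K\chi(x,y)\,dy=u(x)\Bigr\},
\end{equation}
where $K$ is the product of a torus and a finite abelian group and $P$ is a perimeter on $\Omega\times K$, possibly with non-local terms. An explicit criterion separates the two cases, and all the functionals in our list are attained. Sharp interfaces correspond to $K=\{0\}$, and (\ref{bcs}) to a circle. The representation extends to arbitrarily many interactions if a bounded number of them already satisfies the criterion for (\ref{intro-min}).

In dimension one we compute the limit for two arbitrary coprime microscopic ranges. If both diverge it is
\begin{equation}\label{intro-two}
(a_1+a_2)|Du|(0,1)+2\int_{\{0<u<1\}}(\kappa-a_2|u'|)^+dx,
\end{equation}
with explicit constants; (\ref{bcs}) is the case $a_1=\kappa=1$, $a_2=0$. No such formula exists for three ranges: for the distances $1,n,n^2$ the limit is not an integral functional, even though all interactions are microscopic.

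The idea of passing to a higher-dimensional perimeter comes from \cite{BCS}. Here the additional variables are found by Fourier analysis: $K$ is the dual of the group of those microscopic frequencies at which the spins can oscillate with bounded energy. Tori are known to describe the metric geometry of large abelian Cayley graphs \cite{BFT,MS}, and $\Gamma$-limits of perimeters on a fixed Cayley graph of polynomial growth are computed in \cite{Muk}. We borrow the notion of two-scale limit \cite{Ng,All}, the doubling property of Bohr sets \cite{TV}, the Fourier approach to compactness \cite{Pego}, the use of mollification for lower bounds \cite{Ponce}, and the use of level sets for upper bounds \cite{CGL}. The forms in which we need them are proved below.

In the last section we impose periodic conditions. There the classification holds with no assumption at all on the ranges or on the weights.

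\section{Statement of the result}
Let $\Omega\subset\RR^m$ be a bounded Lipschitz open set, $\e=\e_n\to0$ and $\Omega_n=\{i\in\ZZ^m:\e i\in\Omega\}$. A spin function $u\colon\Omega_n\to\{0,1\}$ is extended by zero to $\ZZ^m$ and identified with the function equal to $u_i$ on $\e(i+(-1,0]^m)$. Given $c_\xi=c^n_\xi\ge0$, we set
$$
F_n(u)=\sum_{\xi\in\ZZ^m}c_\xi\sum_{i,\,i+\xi\in\Omega_n}\e^m(u_{i+\xi}-u_i)^2,
$$
and $F_n=+\infty$ on all other functions. Without loss of generality $c_\xi=0$ if $\xi=0$ or $\e|\xi|>\mathrm{diam}\,\Omega$. We assume the normalization
\begin{equation}\tag{H}
\sup_n\sum_\xi c_\xi\,\e|\xi|<+\infty .
\end{equation}
All $\Gamma$-limits are taken with respect to the weak-$*$ convergence, on functions with values in $[0,1]$. Subsequences are not relabelled, and $C$ denotes constants independent of $n$.

Let $\TT=\RR/\ZZ$, let $\|t\|$ be the distance of $t$ from $\ZZ$, and let $|\theta|$ be the distance of $\theta\in\TT^m$ from $0$. The {\em cost} of a frequency $\theta$ and the scaled volume of its sublevel sets are
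$$
\psi_n(\theta)=\sum_\xi c_\xi\|\theta\cdot\xi\|,\qquad V_n(M)=\e^{-m}|\{\theta\in\TT^m:\psi_n(\theta)\le M\}|.
$$
The function $\psi_n$ is even and subadditive, and $\psi_n(\theta)\le C|\theta|/\e$ by (H).

A {\em fibre} is a group $K=\TT^r\times A$, with $r\ge0$ and $A$ finite abelian, endowed with its Haar probability measure. We set $G=\RR^m\times K$ and $U=\Omega\times K$, with points $\zeta=(x,y)$. For $w\colon U\to\RR$ we consider functionals
\begin{equation}\label{P}
P(w)=\sum_k|X_k\cdot Dw|(U)+\sum_l\gamma_l\int_{U\cap(U-z_l)}|w(\zeta+z_l)-w(\zeta)|\,d\zeta ,
\end{equation}
where the sums are finite, $X_k\in\RR^{m+r}$, $z_l\in G$ and $\gamma_l\ge0$. The total variation of a distribution that is not a finite measure is $+\infty$.

\begin{theorem}[classification]\label{main}
Let {\rm(H)} hold, and suppose that for each $n$ at most $d$ coefficients $c_\xi$ are non-zero. Up to subsequences $\{F_n\}$ $\Gamma$-converges to a functional $F$, and one of the following cases occurs.

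{\rm(i)} $V_n(1)\to+\infty$, and $F(u)=P(u)$, with $P$ as in {\rm(\ref{P})} and $K=\{0\}$.

{\rm(ii)} $V_n(1)$ is bounded, and $F$ is given by {\rm(\ref{intro-min})}, with $P$ as in {\rm(\ref{P})}. The group $A$ is generated by at most $m$ elements and the vectors $X_k$ span $\RR^{m+r}$.

In both cases $P$ has at most $d$ terms, so that $r\le d-m$ in {\rm(ii)}. Conversely, every functional described in {\rm(i)} or {\rm(ii)} is the $\Gamma$-limit of a sequence satisfying {\rm(H)} with a bounded number of interactions.
\end{theorem}

We now explain how $K$ and $P$ are computed. Let $\Phi_n\colon\ZZ^m\to K$ be homomorphisms. For each character $\lambda\in\widehat K$, viewed as a map into $\TT$, there is $\theta_n^\lambda\in\TT^m$ with $\lambda(\Phi_n(i))=\theta^\lambda_n\cdot i$. We call $\{\Phi_n\}$ an {\em unfolding} if
\begin{enumerate}
\item[(U1)] $|\theta_n^\lambda|/\e\to+\infty$ for all $\lambda\ne0$;
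\item[(U2)] $\sup_n\psi_n(\theta_n^\lambda)<+\infty$ for all $\lambda$.
\end{enumerate}
The unfolding is {\em complete} if, in addition,
\begin{enumerate}
\item[(U3)] for every $M$ there are $R>0$ and a finite set $L\subset\widehat K$ such that, for $n$ large, $\{\psi_n\le M\}\subset\bigcup_{\lambda\in L}B(\theta_n^\lambda,R\e)$.
\end{enumerate}
Note that (U3) implies that $V_n(1)$ is bounded. We set $T_ni=(\e i,\Phi_n(i))\in G$. For $z\in G$ we denote by $|z|$ the distance from $0$ of its component in $\RR^m\times\TT^r$, increased by $1$ if its component in $A$ is not zero. By (H), and by (U2) applied to generators of $\widehat K$,
\begin{equation}\label{mass}
\sup_n\sum_\xi c_\xi|T_n\xi|<+\infty .
\end{equation}
Suppose that the interactions are $\xi_1,\dots,\xi_d$, with weights $c_1,\dots,c_d$, all depending on $n$. Up to subsequences, for each $k$
\begin{equation}\label{data}
\hbox{either}\quad c_k\to+\infty,\ \ c_kT_n\xi_k\to X_k,\qquad\hbox{or}\quad c_k\to\gamma_k<+\infty,\ \ T_n\xi_k\to z_k .
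\end{equation}
In the first case $T_n\xi_k\to0$, and we regard it as a vector of $\RR^{m+r}$. These limits are the data in (\ref{P}). They are computed with $K=\{0\}$ in case (i), and with any complete unfolding in case (ii). For the system in \cite{BCS} one takes $K=\TT$ and $\Phi_n(i)=i/n$.

To treat arbitrarily many interactions, let $\widetilde G$ be obtained from $G$ by replacing $0$ with the unit sphere $S$ of $\RR^{m+r}$. A sequence $z_j\in G\setminus\{0\}$ converges to $z\in S$ if $z_j\to0$ and $z_j/|z_j|\to z$. We set
$$
\Delta_z(w;U)=\begin{cases}\displaystyle\frac1{|z|}\int_{U\cap(U-z)}|w(\zeta+z)-w(\zeta)|\,d\zeta&\hbox{if }z\in G\setminus\{0\},\\[2mm] |z\cdot Dw|(U)&\hbox{if }z\in S.\end{cases}
$$
The measures $\mu_n=\sum_\xi c_\xi|T_n\xi|\,\delta_{T_n\xi}$ have bounded mass and are supported in a fixed compact subset of $\widetilde G$. Hence, up to subsequences, they converge weakly to a measure $\mu$, and we define
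\begin{equation}\label{Pmu}
P(w)=\int_{\widetilde G}\Delta_z(w;U)\,d\mu(z).
\end{equation}
Under (\ref{data}) this is (\ref{P}).

\begin{theorem}[arbitrarily many interactions]\label{many}
Let {\rm(H)} hold.

{\rm(i)} Suppose that $V_n(\delta)\to+\infty$ for all $\delta>0$. Then, up to subsequences, $\{F_n\}$ $\Gamma$-converges to $P(u)$, given by {\rm(\ref{Pmu})} with $K=\{0\}$.

{\rm(ii)} Suppose that, by keeping at most $d$ coefficients for each $n$, we obtain a subsystem whose cost $\psi_n^*$ and volume $V_n^*$ satisfy $\sup_nV_n^*(1)<+\infty$. Then a subsequence admits a complete unfolding. For every complete unfolding with $\mu_n\to\mu$, the sequence $\{F_n\}$ $\Gamma$-converges to {\rm(\ref{intro-min})}, with $P$ given by {\rm(\ref{Pmu})}.
\end{theorem}

\begin{remark}\rm
If the number of interactions is unbounded, the two cases of Theorem~\ref{many} are not exhaustive. Neither applies, for instance, if $m=1$, $\e=n^{-2}$, $c_n=n$ and $c_1=\dots=c_{n-1}=1/n$. We do not classify the limits of such systems.
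\end{remark}

\section{Proof of the result}
We first construct the fibre, and then prove the lower and the upper bound. We write $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$, and $\langle t\rangle$ for the representative of $t\in\TT$ in $(-\frac12,\frac12]$.

\subsection{Construction of the fibre}
\begin{lemma}\label{doubling}
If at most $d$ coefficients are non-zero, then $V_n(M)\le\lceil 2Md/\delta\rceil^dV_n(\delta)$ for $0<\delta\le M$.
\end{lemma}
\begin{proof}
The map $\theta\mapsto(c_k\langle\theta\cdot\xi_k\rangle)_k$ sends $\{\psi_n\le M\}$ into $[-M,M]^d$. Divide this cube into $\lceil2Md/\delta\rceil^d$ cubes of side at most $\delta/d$. The preimage of each of them is contained in a translate of $\{\psi_n\le\delta\}$.
\end{proof}

Thus a system with at most $d$ interactions satisfies, up to subsequences, one of the two hypotheses of Theorem~\ref{many}.

\begin{proposition}[Existence of a complete unfolding]\label{exist}
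Under the hypothesis of Theorem~{\rm\ref{many}(ii)} a subsequence admits a complete unfolding. The group $A$ is generated by at most $m$ elements, and the vectors $X_k$ given by {\rm(\ref{data})} for the subsystem span $\RR^{m+r}$.
\end{proposition}
\begin{proof}
Let $\xi_k$, $c_k$ be the interactions of the subsystem. We may assume that $c_k\to+\infty$ and $c_k\e\xi_k\to a_k$ for $k\le d_1$, and that the other weights converge. The latter contribute a bounded amount to $\psi_n^*$.

Take points of $\{\psi_n^*\le M\}$ at mutual distance at least $\e$. The balls of radius $\e/2$ centred at them are disjoint and contained in $\{\psi_n^*\le M+C\}$. By Lemma~\ref{doubling}, the number of these points is at most a constant $\ell_M$ independent of $n$. Since $\psi_n^*\le\psi_n$, for each $M\in\mathbb N$ we can then choose points $\theta_n^{M,j}\in\{\psi_n\le M\}$, $j=1,\dots,\ell_M$, such that every point of this set is within $\e$ of one of them.

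Let $\mathcal G$ be the countable group generated by the sequences $(\theta_n^{M,j})_n$. Each of its elements has bounded cost. By a diagonal argument we may assume that, for all $\theta\in\mathcal G$, the ratio $|\theta_n|/\e$ converges in $[0,+\infty]$ and the limit
$$
J(\theta)=\lim_n\,(c_k\langle\theta_n\cdot\xi_k\rangle)_{k\le d_1}\in\RR^{d_1}
$$
exists. The map $J$ is additive, because $\|\theta_n\cdot\xi_k\|\to0$ for $k\le d_1$. Let $\mathcal G_0$ be the subgroup where $|\theta_n|/\e$ is bounded, and let $\Lambda=\mathcal G/\mathcal G_0$. Since $J(\mathcal G_0)\subset W:=\{(a_k\cdot\eta)_k:\eta\in\RR^m\}$, we obtain a homomorphism $\bar J\colon\Lambda\to\RR^{d_1}/W$.

If the class of $\theta$ is mapped into the unit ball, there is $\eta\in\RR^m$ with $\limsup_n\psi_n^*(\theta_n-\e\eta)\le C$, where $C$ does not depend on $\theta$. Sequences in different classes are at distance much larger than $\e$, so there are only finitely many such classes. Hence $\bar J$ has finite kernel and discrete image, and $\Lambda$ is finitely generated.

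Write $\Lambda$ as a direct sum of cyclic groups and choose a representative $\theta$ of each generator. If the generator has finite order $q$, then $q\theta_n=\e\eta_n$ with $\eta_n$ bounded, and we replace $\theta_n$ by $\theta_n-\e\eta_n/q$. This defines homomorphisms $\lambda\mapsto\theta_n^\lambda$ from $\Lambda$ to $\TT^m$, with $\theta_n^\lambda$ at distance $O(\e)$ from any representative of $\lambda$. Let $K=\widehat\Lambda$ and let $\Phi_n$ be the dual homomorphisms. Properties (U1)--(U3) hold by construction. By (U1), for $n$ large the torsion subgroup $\widehat A$ of $\Lambda$ embeds in $\TT^m$. It is therefore generated by at most $m$ elements, and so is $A$.

Finally, pass to a subsequence satisfying (\ref{data}). For $\omega=(\eta,\lambda)\in\RR^m\times\ZZ^r$ we have
$$
\limsup_n\psi_n^*(\theta_n^\lambda+\e\eta)\le\sum_{k\le d_1}|X_k\cdot\omega|+C,
$$
uniformly on bounded sets. By (U1), on each bounded set the map $\omega\mapsto\theta_n^\lambda+\e\eta$ is eventually injective, and it multiplies measures by $\e^m$. Since $V_n^*(M)$ is bounded for each $M$, all sublevel sets of $\sum_k|X_k\cdot\omega|$ have finite measure in $\RR^m\times\ZZ^r$. If the $X_k$ were all orthogonal to a line, these sets would contain arbitrarily wide tubes around it, which is impossible.
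\end{proof}

\subsection{Lower and upper bounds}
For a finitely supported $v\colon\ZZ^m\to\RR$ we set $\|v\|_1=\e^m\sum_i|v_i|$ and $\hat v(\theta)=\e^m\sum_iv_i\,\ex(-\theta\cdot i)$. Since $|\ex(t)-1|\ge4\|t\|$,
\begin{equation}\label{parts}
4\|\theta\cdot\xi\|\,|\hat v(\theta)|\le\|v_{\cdot+\xi}-v\|_1 .
\end{equation}
In this subsection we fix an unfolding with $\mu_n\to\mu$. The points $T_ni$ are equidistributed; that is,
\begin{equation}\label{equi}
\e^m\sum_{i\in\ZZ^m}f(T_ni)\to\int_Gf\,d\zeta\qquad\hbox{for all }f\in C_c(G).
\end{equation}
Indeed, it suffices to consider $f=g(x)\ex(-\lambda(y))$ with $g$ smooth and $\lambda\neq0$. For $v_i=g(\e i)$, inequality (\ref{parts}) applied to the coordinate vectors gives $|\hat v(\theta_n^\lambda)|\le C\e/|\theta_n^\lambda|$, which tends to $0$ by (U1).

We will also use that, if $w\in C^1_c(G)$ and $U'\subset G$ is bounded and open, then $z\mapsto\Delta_z(w;U')$ is continuous on $\widetilde G$ and is Lipschitz in $w$ for the $C^1$ norm, uniformly in $z$.

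\begin{proposition}[Lower bound]\label{lower}
Let $u_n\weakstar u$ with $F_n(u_n)$ bounded. Then there is $w\colon U\to[0,1]$ with $\int_Kw\,dy=u$ and $\liminf_nF_n(u_n)\ge P(w)$. If the hypothesis of Theorem~{\rm\ref{many}(ii)} holds and the unfolding is complete, then $w\in\{0,1\}$ almost everywhere.
\end{proposition}
\begin{proof}
We may assume that $F_n(u_n)$ converges and that the measures $\nu_n=\e^m\sum_i(u_n)_i\delta_{T_ni}$ converge weakly. By (\ref{equi}) their limit is $w\,d\zeta$, with $0\le w\le1$, $w=0$ outside $U$ and $\int_Kw\,dy=u$.

Let $\Omega'\Subset\Omega$ and $U'=\Omega'\times K$. Let $\rho$ be a smooth probability density on $G$, supported in a ball centred at $0$ of radius less than $\mathrm{dist}(\Omega',\partial\Omega)$. The functions $w_n=\rho*\nu_n$ converge to $\rho*w$ in $C^1$, and
$$
w_n(\zeta+T_n\xi)-w_n(\zeta)=\e^m\sum_i\bigl((u_n)_{i+\xi}-(u_n)_i\bigr)\rho(\zeta-T_ni).
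$$
If $\zeta$ and $\zeta+T_n\xi$ lie in $U'$, only indices with $i,i+\xi\in\Omega_n$ contribute. Integrating in $\zeta$ and summing in $\xi$, we get
$$
F_n(u_n)\ge\int\Delta_z(w_n;U')\,d\mu_n(z)\longrightarrow\int\Delta_z(\rho*w;U')\,d\mu(z).
$$
Each $\Delta_z(\cdot\,;U')$ is lower semicontinuous in $L^1$. We let $\rho$ concentrate at $0$, using Fatou's lemma, and then let $\Omega'$ increase to $\Omega$. This gives the inequality.

To prove the last claim, fix $f\in C_c^\infty(\Omega)$ with $0\le f\le1$ and set $(v_n)_i=f(\e i)(u_n)_i$. By (H) and the energy bound,
\begin{equation}\label{loc}
\sum_\xi c_\xi\|(v_n)_{\cdot+\xi}-v_n\|_1\le C.
\end{equation}
Consider the measures $\sigma_n=\e^{-m}|\hat v_n|^2d\theta$ on $\TT^m$. By Parseval's identity, and since $u_n^2=u_n$,
\begin{equation}\label{total}
\sigma_n(\TT^m)\to\int_Uf^2w\,d\zeta .
\end{equation}
We show that $\sigma_n$ concentrates on frequencies of bounded cost. Let $c_\xi>0$, $M'>0$ and $h=\lceil c_\xi/M'\rceil$. For $0\le j<h$, Parseval's identity, the bound $0\le v_n\le 1$ and (\ref{loc}) give
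$$
\int|\ex(j\theta\cdot\xi)-1|^2d\sigma_n\le\|(v_n)_{\cdot+j\xi}-v_n\|_1\le\frac{Cj}{c_\xi}\le\frac C{M'} .
$$
If $c_\xi\|\theta\cdot\xi\|>M'$, then $|\frac1h\sum_{j<h}\ex(j\theta\cdot\xi)|\le(2h\|\theta\cdot\xi\|)^{-1}\le\frac12$, so the average over $j$ of the integrand is at least $1$. Hence $\sigma_n(\{c_\xi\|\theta\cdot\xi\|>M'\})\le C/M'$. Summing over the subsystem, we obtain $\sigma_n(\{\psi_n^*>M'\})\le Cd^2/M'$.

Moreover, $\psi_n|\hat v_n|\le C$ by (\ref{parts}) and (\ref{loc}). Therefore
$$
\sigma_n(\{\psi_n>M\})\le\frac{Cd^2}{M'}+\frac{C\,V_n^*(M')}{M^2}.
$$
Choosing first $M'$ and then $M$ large, we make this arbitrarily small, uniformly in $n$.

For fixed $\lambda$, the bounded functions $\eta\mapsto\hat v_n(\theta_n^\lambda+\e\eta)$ converge pointwise to $\widehat{fw}(\eta,\lambda)$, the Fourier transform of $fw$ on $G$. By (U3) and Plancherel's theorem,
$$
\limsup_n\sigma_n(\{\psi_n\le M\})\le\sum_{\lambda\in L}\int_{|\eta|\le R}|\widehat{fw}(\eta,\lambda)|^2d\eta\le\int_Uf^2w^2\,d\zeta .
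$$
Comparing with (\ref{total}) we get $\int_Uf^2w(1-w)\,d\zeta\le0$ for every $f$, which proves the claim.
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
Let $\chi\colon U\to\{0,1\}$ and $u=\int_K\chi\,dy$. There are spin functions $u_n\weakstar u$ with $\limsup_nF_n(u_n)\le P(\chi)$.
\end{proposition}
\begin{proof}
We may assume $P(\chi)<+\infty$. We first approximate $\chi$ by smooth functions. Since $\Omega$ is Lipschitz, we can cover $\overline\Omega$ by finitely many balls $B_l$ and find $v_l\in\RR^m$ and $\beta>0$ such that $B(x+tv_l,\beta t)\subset\Omega$ for $x\in\Omega\cap2B_l$ and $t>0$ small. Let $f_l\in C_c^\infty(B_l)$ be non-negative, with sum $1$ near $\overline\Omega$. Let $\rho_{l,t}$ be a smooth probability density on $G$ supported in the ball of radius $\beta t$ centred at $(-tv_l,0)$. Extend $\chi$ by zero and set
$$
w_t=\sum_l\rho_{l,t}*(f_l\chi).
$$
Then $w_t\to\chi$ in $L^1(U)$ as $t\to0$, so that $\Delta_z(w_t;U)\to\Delta_z(\chi;U)$ for $z\in G\setminus\{0\}$. If $z\in S$ and $\Delta_z(\chi;U)$ is finite, then in $U$
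$$
z\cdot\nabla w_t=\sum_l\rho_{l,t}*(f_l\,z\cdot D\chi)+\sum_l\rho_{l,t}*(\chi\,z\cdot\nabla f_l),
$$
where only the restriction of $z\cdot D\chi$ to $U$ is involved. The last sum tends to $\chi\,z\cdot\nabla\sum_lf_l=0$ in $L^1(U)$, and hence $\limsup_t\Delta_z(w_t;U)\le\Delta_z(\chi;U)$. The same product rule, written for differences when $z\in G$ is small, gives $\Delta_z(w_t;U)\le\Delta_z(\chi;U)+C$. For $z$ away from $0$ this bound is obvious. By Fatou's lemma $\limsup_tP(w_t)\le P(\chi)$.

Given $\delta\in(0,\frac12)$, we can thus fix $w\in C_c^\infty(G)$ with $P(w)\le P(\chi)+\delta$ and $\|w-\chi\|_{L^1(U)}\le\delta^2$. Let $u_n^s$ be the spin function equal to $1$ exactly where $w(T_ni)>s$. Then
$$
\int_0^1F_n(u_n^s)\,ds\le\int\Delta^n_z\,d\mu_n(z),\qquad\hbox{where }\ \Delta_z^n=\frac{\e^m}{|z|}\sum_{T_ni\in U\cap(U-z)}|w(T_ni+z)-w(T_ni)| .
$$
If $z_n\to z$ in $\widetilde G$, then $\Delta^n_{z_n}\to\Delta_z(w;U)$ by (\ref{equi}), because the difference quotients of $w$ converge uniformly and $\partial U$ is negligible. So the convergence is uniform on compact sets, and $\int\Delta_z^n\,d\mu_n\to P(w)$. We can then choose $s_n\in[\delta,1-\delta]$ such that $u_n=u_n^{s_n}$ satisfies
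$$
\limsup_nF_n(u_n)\le\frac{P(\chi)+\delta}{1-2\delta}.
$$
By (\ref{equi}), every weak-$*$ cluster point of $\{u_n\}$ has the form $\int_K\tilde w\,dy$, where $0\le\tilde w\le1$, $\tilde w=1$ on $\{w>1-\delta\}$ and $\tilde w=0$ on $\{w<\delta\}$. Then $|\tilde w-\chi|\le|w-\chi|/\delta$, and the cluster point is within $\delta$ of $u$ in $L^1(\Omega)$. On functions with values in $[0,1]$ the weak-$*$ topology is induced by a distance dominated by the $L^1$ distance. A diagonal argument as $\delta\to0$ concludes the proof.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{many}]
Part (ii) follows from Propositions \ref{exist}, \ref{lower} and \ref{upper}. When $F(u)$ is finite, Proposition~\ref{lower} applied to a recovery sequence shows that the minimum is attained.

For (i), let $\mu_n^0\to\mu$ be the measures corresponding to $K=\{0\}$. Proposition~\ref{lower} gives the lower bound. For fixed $R$, the set of $\theta$ such that $|j\theta|\le R\e$ for some integer $1\le j\le R$ has measure at most $CR^{m+1}\e^m$. For $n$ large it cannot contain $\{\psi_n\le1/R\}$. By a diagonal argument there are $\theta_n$ with $\psi_n(\theta_n)\to0$ and $|j\theta_n|/\e\to+\infty$ for all $j\ge1$. Then $\Phi_n(i)=\theta_n\cdot i$ is an unfolding with $K=\TT$.

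Its measures $\mu_n$ converge to the same $\mu$, once $\RR^m$ is identified with $\RR^m\times\{0\}$. Indeed, if $g\in C_c(\widetilde G)$ and $|z|g(z)$ is Lipschitz on $G$, then $|\int g\,d\mu_n-\int g\,d\mu_n^0|\le C\psi_n(\theta_n)$, and such $g$ are dense. Let $\chi$ be the characteristic function of $\{(x,y):0<y<u(x)\}$. Then
$$
\|\chi(x,\cdot)-\chi(x',\cdot)\|_{L^1(\TT)}=|u(x)-u(x')|.
$$
Since directional variations are limits of difference quotients, $\Delta_z(\chi;U)=\Delta_z(u;\Omega)$ for $\mu$-a.e.\ $z$. Proposition~\ref{upper} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The direct statement follows from Lemma~\ref{doubling}, Proposition~\ref{exist} and Theorem~\ref{many}. For the converse we discard the terms of (\ref{P}) that vanish identically, and we add the weights of vectors that happen to coincide.

In case (i) take $\e=n^{-3}$, the vectors $n\lfloor nX_k\rfloor$ with weight $n$, and the vectors $n\lfloor n^2z_l\rfloor$ with weight $\gamma_l$. The cost is $\frac1n\ZZ^m$-periodic, so $V_n(1)\to+\infty$, and (\ref{data}) gives the required data.

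In case (ii) write $A=\prod_{j=1}^m\ZZ/q_j\ZZ$, take $\e=n^{-r-1}$ and set
$$
\Phi_n(i)=\Bigl(\frac{i_1}{q_1n},\dots,\frac{i_1}{q_1n^r};\ i_1\bmod q_1,\dots,i_m\bmod q_m\Bigr).
$$
Condition (U1) holds because $|\theta_n^\lambda|\ge n^{-r}/C$ for $\lambda\neq0$. We introduce the auxiliary vectors $q_1n^he_1$, $0\le h\le r$, with weight $n^{3/4}$, and $q_je_j$, $2\le j\le m$, with weight $n^{-1/4}/\e$. Their images under $T_n$ are $m+r$ linearly independent vectors of length $O(1/n)$ in $\RR^m\times\TT^r$. Hence $T_n(\ZZ^m)$ is $O(1/n)$-dense in each component of $G$. We can then add vectors $\xi_k$ with
$$
T_n\xi_k=n^{-1/2}X_k+O(1/n)
$$
and weight $n^{1/2}$, and vectors $\xi_l'$ with $T_n\xi'_l\to z_l$ and weight $\gamma_l$. Then (\ref{mass}) holds, and with it (H) and (U2). The limits in (\ref{data}) are the prescribed ones, since the auxiliary vectors give $X=0$.

It remains to check (U3). Let $\psi_n(\theta)\le M$. Rounding successively to the nearest integer, write
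$$
q_1\theta_1=\alpha_1+\sum_{h=1}^r\lambda_hn^{-h}+q_1\e\eta_1,\qquad q_j\theta_j=\alpha_j+q_j\e\eta_j\quad(j\ge2),
$$
with integers $\alpha_j,\lambda_h$. This means that $\theta=\theta_n^{(\lambda,\alpha)}+\e\eta$. We have $|\lambda_{h+1}|\le n\|q_1n^h\theta_1\|+1$ for $h<r$, $q_1|\eta_1|=n\|q_1n^r\theta_1\|$, and $q_j\e|\eta_j|=\|q_j\theta_j\|$ for $j\ge2$. The auxiliary interactions thus force $\omega=(\eta,\lambda)$ to be $O(n^{1/4})$. Modulo $1$ we have $\theta\cdot\xi_k=\omega\cdot(n^{-1/2}X_k+O(1/n))$, and the right-hand side is $O(n^{-1/4})$. Hence
$$
\sum_k|\omega\cdot X_k|\le M+Cn^{-1/2}|\omega|.
$$
Since the $X_k$ span $\RR^{m+r}$, $\omega$ is bounded in terms of $M$.
\end{proof}

\section{Explicit limits in dimension one}
In this section $\Omega=(0,1)$, $K=\TT^r$ unless otherwise stated, and $P(\chi)=\sum_k|X_k\cdot D\chi|(U)$. We write $X_k=(a_k,b_k)\in\RR\times\RR^r$, assume that these vectors span $\RR^{1+r}$, and set $a=\sum_k|a_k|$. The functional $F$ is given by (\ref{intro-min}). If $P(\chi)$ is finite then $\chi\in BV(U)$, and its mean $u$ is in $BV(0,1)$. We use the slicing theorem \cite[Section 3.11]{AFP}: the derivative of $\chi$ in a direction of $K$, and its total variation, are the integrals in $x$ of those of the slices $\chi(x,\cdot)$.

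\subsection{Two ranges of interaction}
\begin{proposition}[Circular fibre]\label{circle}
If $K=\TT$, then for $u\in BV((0,1);[0,1])$
$$
F(u)=a|Du|(0,1)+\int_{\{0<u<1\}}g(u')\,dx,\qquad g(s)=\min_{t\in\RR}\sum_k\bigl(2|b_k-a_kt|-|a_ks|\bigr)^+ .
$$
\end{proposition}
\begin{proof}
Let $\chi\in BV(U;\{0,1\})$ have mean $u$. Split $D\chi$ into its restrictions to the set where the density of $D_y\chi$ with respect to $|D\chi|$ is positive and to the complement. Project them onto $(0,1)$, obtaining two $\RR^2$-valued measures $\nu^+$ and $\nu^-$. By slicing, their second components are $\pm j(x)\,dx$, where $j(x)$ is the number of upward jumps of $\chi(x,\cdot)$. In particular $j\ge1$ on $\{0<u<1\}$. Their first components add up to $Du$; let $s^\pm$ be the densities of their absolutely continuous parts. Then
\begin{align*}
|X_k\cdot D\chi|(U)&\ge\int_0^1\bigl(|a_ks^++b_kj|+|a_ks^--b_kj|\bigr)dx+|a_k||D^su|(0,1)\\
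&=\int_0^1\max\bigl\{|a_ku'|,\,|a_k(s^+-s^-)+2b_kj|\bigr\}dx+|a_k||D^su|(0,1).
\end{align*}
Where $j\ge1$, the second entry of the maximum is at least $2|b_k-a_kt|$, with $t=(s^--s^+)/(2j)$ independent of $k$. Summing over $k$ gives the lower bound.

Conversely, let $t(x)$ be a measurable minimizer in the definition of $g(u'(x))$. It can be chosen in the convex hull of the numbers $b_k/a_k$ with $a_k\ne0$, so that $\alpha(x)=\int_0^xt$ is Lipschitz. Let $\chi(x,\cdot)$ be the characteristic function of the arc with centre $\alpha(x)$ and length $u(x)$. Two arcs of lengths $\ell,\ell'$ with centres at distance $\delta$ have symmetric difference at most $|\ell-\ell'|+(2\delta-|\ell-\ell'|)^+$, and exactly $|\ell-\ell'|$ if $\ell\in\{0,1\}$. We apply this with
$$
\ell=u(x),\qquad \ell'=u(x+ha_k),\qquad \delta\le|\alpha(x+ha_k)-\alpha(x)-hb_k|,
$$
integrate in $x$, divide by $h$ and let $h\to0$. By dominated convergence in the second term,
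$$
|X_k\cdot D\chi|(U)\le|a_k||Du|(0,1)+\int_{\{0<u<1\}}\bigl(2|b_k-a_kt|-|a_ku'|\bigr)^+dx .
$$
Summing over $k$ concludes the proof.
\end{proof}

\begin{theorem}[two ranges]\label{two}
Let the interactions be two coprime positive integers $p=p_n$ and $q=q_n$, with weights $c_1$ and $c_2$. Suppose that $\e p\to0$, $\e q\to0$ and
$$
\e c_1p\to a_1\in(0,+\infty),\qquad\e c_2q\to a_2\le a_1,\qquad c_2/p\to\kappa\in[0,+\infty].
$$
If $p\to+\infty$, then $\{F_n\}$ $\Gamma$-converges to the functional {\rm(\ref{intro-two})} on $BV((0,1);[0,1])$, extended by $+\infty$. If $p$ is constant, the same holds with the further constraint $pu\in\ZZ$ almost everywhere.
\end{theorem}
\begin{proof}
Let $qq^*\equiv1\pmod p$ and $\theta^*=q^*/p$. Every frequency has the form $\theta=j\theta^*+\e\eta$ with $j\in\ZZ$, $|j|\le p/2$ and $|\e\eta|\le1/(2p)$. Its cost is
$$
\psi_n(\theta)=c_1p\e|\eta|+c_2\|j/p+q\e\eta\| .
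$$
Hence $\psi_n(\theta)\le M$ implies $|\eta|\le CM$ and $c_2|j|/p\le CM$. Distinct multiples of $\theta^*$ are at distance at least $1/p$, which is much larger than $\e$. There are four cases.

If $\kappa=+\infty$, then $j=0$ for $n$ large, so $K=\{0\}$ gives a complete unfolding. The limit is $(a_1+a_2)|Du|(0,1)$ on characteristic functions, as claimed.

If $\kappa=0$ and $p\to+\infty$, then $\psi_n(j\theta^*)\to0$ for every $j$. Hence $V_n(1)\to+\infty$, and Theorem~\ref{main}(i) gives $(a_1+a_2)|Du|(0,1)$.

If $0<\kappa<+\infty$ and $p\to+\infty$, then $\Phi_n(i)=i\theta^*$ is a complete unfolding with $K=\TT$, $X_1=(a_1,0)$ and $X_2=(a_2,\kappa)$. Since $a_1\ge a_2$, the sum defining $g(s)$ is at least
$$
(2a_2|t|-a_2|s|)^++(2\kappa-2a_2|t|-a_2|s|)^+\ge2(\kappa-a_2|s|)^+ ,
$$
and this value is attained at $t=\min\{|s|/2,\kappa/a_2\}$. Proposition~\ref{circle} gives (\ref{intro-two}).

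If $\kappa<+\infty$ and $p$ is constant, then $a_2=0$ and the same $\Phi_n$ is a complete unfolding with $K=\frac1p\ZZ/\ZZ$. We get
$$
P(\chi)=a_1|D_x\chi|(U)+\kappa\int_0^1\#\{y\in K:\chi(x,y+1/p)\ne\chi(x,y)\}\,dx .
$$
The mean $u$ satisfies $pu\in\ZZ$, and $P(\chi)\ge a_1|Du|(0,1)+2\kappa|\{0<u<1\}|$. Equality holds if $\chi(x,j/p)=1$ exactly for $0\le j<pu(x)$.
\end{proof}

\begin{remark}\rm
The main theorem of \cite{BCS} is the case $\e=n^{-2}$, $p=n$, $q=1$, $c_1=c_2=n$. (The additional site $n^2$ used there carries an energy at most $2/n$.) With the same weights, the ranges $n$ and $n+1$ give instead
$$
2\int_{\{0<u<1\}}\max\{1,|u'|\}\,dx+2|D^su|(0,1).
$$
\end{remark}

\subsection{A non-local effect}
We say that $F$ is {\em local} if
\begin{equation}\label{exchange}
F(u)+F(v)=F(\tilde u)+F(\tilde v)
\end{equation}
whenever $u,v$ are step functions equal to the same constant near a point $x_0$, and $\tilde u,\tilde v$ are obtained by exchanging them on $(x_0,1)$. Every integral functional on $BV$, with arbitrary $x$-dependent bulk, jump and Cantor terms, is local in this sense.

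Suppose that $r\ge1$ and that for each $k$ either $a_k=0$ or $b_k=0$. For $E\subset K$ let $\mathrm{Per}(E)=\sum_k|b_k\cdot D1_E|(K)$. Let $I(s)$ be the minimum of $\mathrm{Per}$ among sets of measure $s$, and call the minimizers {\em optimal}. By slicing, if $\chi(x,\cdot)=1_{E_x}$ has mean $u(x)$, then
\begin{equation}\label{split}
P(\chi)=a|D_x\chi|(U)+\int_0^1\mathrm{Per}(E_x)\,dx\ \ge\ F_0(u):=a|Du|(0,1)+\int_0^1I(u)\,dx .
\end{equation}
Locality is decided by the existence of nested solutions, a property familiar in discrete isoperimetry \cite{Harper}.

\begin{proposition}[Locality criterion]\label{nested}
The following are equivalent: {\rm(a)} $F$ is local; {\rm(b)} $F=F_0$; {\rm(c)} there are optimal sets $E^s$, $s\in[0,1]$, with $|E^s|=s$, increasing in $s$ up to null sets.
\end{proposition}
\begin{proof}
If (c) holds, the choice $E_x=E^{u(x)}$ gives equality in (\ref{split}), so (b) holds. Clearly (b) implies (a).

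Assume (a). On step functions, $H=F-F_0$ is finite and non-negative, satisfies (\ref{exchange}), and vanishes on constants. Write $s|_xt$ for the function equal to $s$ on $(0,x)$ and to $t$ on $(x,1)$. Fix $s<t$, an optimal set $E$ of measure $s$, and a set $E'\supset E$ of measure $t$ and finite perimeter, for instance the union of $E$ with a slab. Let $u$ equal $t$ on $(x,x+\delta)$ and $s$ elsewhere. Using $E'$ and $E$ as slices we get $H(u)\le\delta\,\mathrm{Per}(E')$. By (\ref{exchange}) with $v\equiv t$,
$$
H(s|_xt)+H(t|_{x+\delta}s)=H(u)\le\delta\,\mathrm{Per}(E').
$$
Letting $\delta\to0$ gives $H(s|_xt)=0$. Repeated use of (\ref{exchange}) shows that $H(u)=0$ for every increasing step function $u$.

For such $u$, a minimizer $\chi$ gives equality in (\ref{split}). Its slices are then optimal almost everywhere, and $|D_x\chi|(U)=|Du|(0,1)=D_x\chi(U)$, so that $D_x\chi\ge0$. Hence nested optimal sets exist for every finite set of values of $s$. The optimal sets of a given measure form a compact subset of $L^1(K)$, and inclusion is a closed condition. Property (c) follows from Tychonoff's theorem.
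\end{proof}

\begin{theorem}[three ranges]
Let $\e=n^{-3}$, and let the interactions be $1$, $n$ and $n^2$, each with weight $n$. Then $\{F_n\}$ $\Gamma$-converges to {\rm(\ref{intro-min})} with $K=\TT^2$ and
$$
P(\chi)=|D_x\chi|(U)+|D_{y_1}\chi|(U)+|D_{y_2}\chi|(U).
$$
This limit is not local. In particular, it is not an integral functional.
\end{theorem}
\begin{proof}
Take $\Phi_n(i)=(i/n,i/n^2)$. Conditions (U1) and (U2) are immediate. Rounding as in the proof of Theorem~\ref{main}, every frequency can be written as $\lambda_1/n+\lambda_2/n^2+\e\eta$ with $|\lambda_1|,|\lambda_2|,|\eta|\le\psi_n(\theta)+1$, which gives (U3). The limits $X_k$ are the coordinate vectors.

We show that (c) fails. The competition between squares and strips that causes this is classical \cite{BL}. For $E\subset\TT^2$, let $R_j$ be the set of values of $y_j$ for which the corresponding slice of $1_E$ is not almost everywhere constant. Then $\mathrm{Per}(E)\ge2|R_1|+2|R_2|$.

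If $|R_1|<1$ and $|R_2|<1$, the constant slices in the two directions cross, and so almost all of them carry the same value. Hence $E$ or its complement is contained in $R_1\times R_2$, and
$$
\mathrm{Per}(E)\ge4\sqrt{|R_1||R_2|}\ge4\sqrt{\min\{|E|,1-|E|\}}.
$$
Otherwise $\mathrm{Per}(E)\ge2$, with equality only if $1_E$ depends on one variable.

Comparing with squares and strips, we see that every optimal set of measure $1/5$ is a product $R_1\times R_2$ with $|R_1|=|R_2|=1/\sqrt5$. Every optimal set of measure $1/3$ is $R\times\TT$ or $\TT\times R$ with $|R|=1/3$. Since $1/\sqrt5>1/3$, no set of the first kind is contained in one of the second kind. Proposition~\ref{nested} concludes the proof.
\end{proof}

\section{Periodic conditions}
Let $\e=1/N$ with $N=N_n\to+\infty$. We consider spin functions on $(\ZZ/N\ZZ)^m$, identified with functions on $\TT^m$, and define $F_n^\#$ as $F_n$, with the sum extended to all sites. We assume that at most $d$ coefficients are non-zero, and we drop (H).

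The frequencies are now the points of $(\e\ZZ/\ZZ)^m$, and $V_n^\#(M)$ denotes the number of those with $\psi_n\le M$. Up to subsequences, $\psi_n(\e\eta)$ converges in $[0,+\infty]$ for every $\eta\in\ZZ^m$. Those $\eta$ for which the limit is finite form a subgroup $Z$. Let $Q$ be the quotient of $\TT^m$ whose character group is $Z$. Functions on $Q$ are identified with the functions on $\TT^m$ whose Fourier coefficients vanish outside $Z$. On a compact group $G=\TT^s\times A$ we define $P$ by (\ref{P}) with $U=G$ and $X_k\in\RR^s$.

\begin{theorem}[periodic classification]
Up to subsequences, $\{F_n^\#\}$ $\Gamma$-converges to a functional $F^\#$ which is $+\infty$ unless $u$ is a function on $Q$. For such $u$ one of the following cases occurs, and in both $P$ has at most $d$ terms.

{\rm(i)} $V_n^\#(1)\to+\infty$, and $F^\#(u)=P(u)$ with $G=Q$.

{\rm(ii)} $V_n^\#(1)$ is bounded. Then there are a group $G=\TT^s\times A$ with $s\le d$ and a surjective homomorphism $\pi\colon G\to Q$ such that $F^\#(u)$ is the minimum of $P(\chi)$ over all $\chi\colon G\to\{0,1\}$ whose mean on the fibres of $\pi$ is $u$.
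\end{theorem}
\begin{proof}
By (\ref{parts}), $4\psi_n(\e\eta)|\hat u_n(\e\eta)|\le F_n^\#(u_n)$. Hence every weak-$*$ limit of a sequence with bounded energy is a function on $Q$, and is determined by its Fourier coefficients in $Z$. Lemma~\ref{doubling} holds for $V_n^\#$ with the same proof.

(ii) Enumerate each set $\{\psi_n\le M\}$, $M\in\mathbb N$, by finitely many sequences. Let $\mathcal G$ be the group generated by them and by the sequences $\e\eta$, $\eta\in Z$. Up to subsequences, each element of $\mathcal G$ is either eventually zero or eventually non-zero, and the map $J$ of Proposition~\ref{exist} is defined. Let $\Lambda\supset Z$ be the quotient of $\mathcal G$ by the eventually zero sequences. Since $V_n^\#(M)$ is bounded for each $M$, only finitely many elements of $\Lambda$ satisfy $|J|\le1$. So $\Lambda$ is finitely generated, of rank at most $d$.

Choosing representatives of the generators of its cyclic factors, we obtain for $n$ large homomorphisms $\lambda\mapsto\theta_n^\lambda$ with the following properties:
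\begin{itemize}
\item $\theta_n^\eta=\e\eta$ for $\eta\in Z$;
\item $\theta_n^\lambda\neq0$ eventually if $\lambda\ne0$;
\item $\psi_n(\theta_n^\lambda)$ is bounded for each $\lambda$;
\item each set $\{\psi_n\le M\}$ is eventually contained in $\{\theta_n^\lambda:\lambda\in L\}$ for some finite $L$.
\end{itemize}
Let $G=\widehat\Lambda$, let $\pi$ be dual to the inclusion $Z\subset\Lambda$, and let $T_n\colon(\ZZ/N\ZZ)^m\to G$ be dual to $\lambda\mapsto\theta_n^\lambda$. The first property says that $\pi(T_ni)$ is the class of $\e i$ in $Q$. The second gives (\ref{equi}), by orthogonality of characters. The third gives (\ref{mass}), and we define $P$ through (\ref{data}).

The proof of Proposition~\ref{lower} now applies with $U'=U=G$, $f=1$ and $\sigma_n=\sum_\theta|\hat u_n(\theta)|^2\delta_\theta$. No localization is needed, so (\ref{loc}) is just the energy bound. The fourth property replaces (U3), and $\hat u_n(\theta_n^\lambda)\to\hat w(\lambda)$. The proof of Proposition~\ref{upper} applies with $w_t$ an ordinary mollification of $\chi$. In both arguments the weak-$*$ limit of the spin functions is a function on $Q$, and by the first property it is the mean on the fibres of $\pi$ of the limit on $G$.

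(i) The lower bound is obtained in the same way, with $G=Q$ and $T_ni$ the class of $\e i$. For fixed $R$, only a bounded number of frequencies satisfy $j\theta=\e\eta$ for some $1\le j\le R$ and $|\eta|\le R$, whereas $V_n^\#(1/R)\to+\infty$. Hence there are $\theta_n$ with $\psi_n(\theta_n)\to0$ and $j\theta_n\neq\e\eta$ eventually, for all $j\ge1$ and $\eta\in\ZZ^m$. The maps $i\mapsto(T_ni,\theta_n\cdot i)$ into $Q\times\TT$ satisfy (\ref{mass}) and (\ref{equi}). The upper bound follows by taking the subgraph of $u$, as in the proof of Theorem~\ref{many}(i).
\end{proof}

\end{document}
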